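\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\underline}
\newcommand{\hD}{\widehat{\mathbf{\Delta}}}
\newcommand{\uD}{\underline{\widehat{\mathbf{\Delta}}}}
\newcommand{\uN}{\underline{\mathcal{N}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
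\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\TPR}{\mathrm{TPR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Motivic filtrations for rings with involution]{Motivic filtrations on real topological cyclic homology of rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct motivic filtrations on $\THR$, $\TCR^-$, $\TPR$, and $\TCR$ of every animated commutative ring with involution. The graded pieces are equivariant suspensions of Mackey functor valued refinements of prismatic and syntomic cohomology. This removes the quasisyntomic hypothesis and the triviality of the involution from Park's construction. We also determine when the four filtrations are all complete: always if $p$ is odd, and for $p=2$ exactly when an explicit ideal is nilpotent. The condition fails for some quasisyntomic rings, and it has to be added to the earlier statements on completeness and descent.
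\end{abstract}
\maketitle

\section{Introduction}

The motivic filtrations of Bhatt, Morrow, and Scholze \cite{BMS19} describe $\THH$, $\TC^-$, $\TP$, and $\TC$ of a quasisyntomic ring in terms of prismatic and syntomic cohomology. Antieau--Mathew--Morrow--Nikolaus \cite{AMMN} and Bhatt--Lurie \cite{BL} extended them to all animated rings. In hermitian $K$-theory, the role of $\TC$ is played by the genuine $\Z/2$-spectrum $\TCR$, and the natural input is a ring with an involution.

\medskip

Building on his work with Hornbostel \cite{HP}, Park \cite[Theorem 1.1]{Par} constructed real motivic filtrations for quasisyntomic rings with trivial involution. Angelini-Knoll, Kong, and Quigley \cite{AKQ} extended the construction to ring spectra by mapping to strongly even ones. Such a map kills every difference $a-\bar a$, so a nontrivial involution on $\pi_0$ calls for a different class of test objects. Yang \cite{Yang} allows arbitrary involutions in her filtration on real Hochschild homology, and she leaves its completeness open.

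\medskip

In this article we remove both of Park's hypotheses, and we decide when the resulting filtrations are complete. For an animated ring with involution $A$, for instance any commutative ring with involution, we define complexes of Mackey functors $\uD_A\{n\}$ and $\ul{\Z}_p(n)(A)$, together with a Nygaard filtration on the former. Their definition uses only ordinary prismatic cohomology and its functoriality, see Definition \ref{def:complexes}.

\begin{thm}[Proposition \ref{prop:compare} and Theorems \ref{thm:THR}, \ref{thm:TPR}, \ref{thm:TCR}]\label{intro.1}
Let $p$ be a prime, and let $A$ be an animated ring with involution. There are natural multiplicative filtrations with graded pieces
\begin{gather*}
\gr^n\THR(A;\Z_p)\simeq\Sigma^{n+n\sigma}\,\uN^n\hD_A\{n\},\\
\gr^n\TCR^-(A;\Z_p)\simeq\Sigma^{n+n\sigma}\,\uN^{\geq n}\hD_A\{n\},\\
\gr^n\TPR(A;\Z_p)\simeq\Sigma^{n+n\sigma}\,\uD_A\{n\},\\
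\gr^n\TCR(A;\Z_p)\simeq\Sigma^{n+n\sigma}\,\ul{\Z}_p(n)(A).
\end{gather*}
They have the following properties.
\begin{enumerate}
\item The underlying complexes of the four complexes of Mackey functors are the usual $\cN^n\hD_A\{n\}$, $\cN^{\geq n}\hD_A\{n\}$, $\hD_A\{n\}$, and $\Z_p(n)(A)$. If the involution is trivial, they are obtained from these by applying $\iota$.
\item The filtrations on $\THR$ and $\TCR$ are exhaustive.
\item The filtrations on $\TCR^-$ and $\TPR$ are exhaustive if the $\uN^n\hD_A\{n\}$ are bounded above uniformly in $n$. This holds for quasisyntomic $A$ if the involution is trivial, or $p$ is odd, or $1=a+\bar a$ for some $a\in A$.
\end{enumerate}
\end{thm}

Here $\iota\colon \mathrm{D}(\Z)\to\mathrm{D}(\ul\Z)$ is the derived constant Mackey functor, as in \cite[\S2]{HP}.

\medskip

Unlike the nonequivariant filtrations, these need not be complete. For a discrete ring $A$, regard $B:=A^{\Z/2}/\{a+\bar a\}$ as an $A$-algebra through $a\mapsto a\bar a$, and set
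\[
J(A):=\ker(B\otimes_AB\to B).
\]
For the trivial involution, $B=A/2$ with $A$ acting through the Frobenius. See Definition \ref{def:J} for animated $A$.

\begin{thm}[Theorems \ref{thm:complete}, \ref{thm:TPR}, \ref{thm:TCR}]\label{intro.2}
For an animated ring with involution $A$, the following are equivalent.
\begin{enumerate}
\item All four filtrations are complete.
\item The filtration on $\THR(A;\Z_p)$ is complete.
\item Either $p$ is odd or the ideal $J(A)$ is nilpotent.
\end{enumerate}
\end{thm}

Condition (3) holds for every ring of finite type over $\Z$, with any involution and any singularities. It also holds if the involution is trivial and $A/2$ is finite over its subring of squares. It fails for some quasisyntomic rings, and this is not an artifact of our construction.

\begin{thm}[Theorem \ref{thm:fields}]\label{intro.3}
Let $\kappa$ be a field of characteristic $2$ with trivial involution.
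\begin{enumerate}
\item The filtration on $\TCR(\kappa;\Z_2)$ is complete if and only if $[\kappa:\kappa^2]<\infty$.
\item If $\kappa=\F_2(x_1,x_2,\ldots)$, then $\THR(\kappa;\Z_2)$ admits no complete exhaustive multiplicative filtration with graded pieces $\Sigma^{n+n\sigma}\iota\cN^n\hD_\kappa\{n\}$.
\end{enumerate}
\end{thm}

Thus \cite[Theorem 1.1]{Par} needs an extra hypothesis at $p=2$. So does the descent statement \cite[Theorem 1.3]{Par}, see Corollary \ref{cor:descent}. All rings in the computations of \cite{Par} satisfy condition (3) of Theorem \ref{intro.2}.

\medskip

Two points remain open. We prove exhaustiveness for $\TCR^-$ and $\TPR$ only under the boundedness hypothesis above. Already for $\TP$, the general statement \cite[Theorem 6.2.8]{BL} involves a completion along the Tate filtration. Also, we show that completeness for $\TCR$ alone implies nilpotence of $J(A)$ only when $A$ is a field with trivial involution.

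\medskip

Several ideas come from earlier work. Extending from polynomial rings and completing along the Tate filtration follows \cite{BL}. Working relative to a spherical polynomial ring is as in \cite{BMS19,KN,LW}, and our use of even cells is modeled on \cite{HRW,Pst,AKQ}. The ideal $J$ occurs in \cite[\S6]{Par}, where its vanishing is shown to imply completeness of the real Hochschild--Kostant--Rosenberg filtration. For fields it is studied in \cite{DMP,Dot}. In \S\ref{sec:TCR} we use a tower from \cite[\S II.4]{NS} and a contraction property of the Frobenius as in \cite[\S5]{AMMN}.

\subsection*{Convention} Rings are commutative. We write $G:=\Z/2$ and $\rho:=1+\sigma$, where $\sigma$ is the sign representation. A filtration $\Fil^\bullet X\to X$ is \emph{multiplicative} if it is a map of $\E_\infty$-algebras in filtered $G$-spectra.

\section{Reminders on real topological Hochschild homology}

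For a $G$-spectrum $X$, let $i^*X$ be the underlying spectrum and $\Phi X$ the geometric fixed points. The two values of the Mackey functor $\ul\pi_VX$ are written $\pi^e_VX$ and $\pi_V^GX$. The norm functor is $N$. We identify a Mackey functor with its Eilenberg--MacLane spectrum. For a $G$-module $M$, the \emph{fixed point Mackey functor} $\ul M$ has values $M$ and $M^G$.

We say that $X$ is $n$-connective if $\ul\pi_iX=0$ for $i<n$. Equivalently, $i^*X$ and $\Phi X$ are $n$-connective. The even stages of the regular slice filtration \cite{Ull} are
\[
P_{2n}X=\Sigma^{n\rho}\tau_{\geq0}\Sigma^{-n\rho}X.
\]
The functor $P_{2\bullet}$ is lax symmetric monoidal, and its values are complete exhaustive filtrations. For $n\geq0$, $P_{2n}X$ is $n$-connective.

\begin{df}
Let $\Poly^G$ be the category of the rings $\Z[T]$ for finite $G$-sets $T$, with equivariant ring maps. An \emph{animated ring with involution} is an object of the $\infty$-category freely generated by $\Poly^G$ under sifted colimits.
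\end{df}

A ring with involution $A$ defines the object $\Hom(-,A)$. An animated ring defines an object with \emph{trivial involution}, by extending the inclusion of the rings $\Z[T]$ with trivial action. The functor $P\mapsto\ul P$ takes values in normed $G$-spectra \cite{UllT}, and we extend it by sifted colimits to a functor $A\mapsto\ul A$. For discrete $A$ this gives the fixed point Tambara functor, since $\Hom(\Z[G/H],A)=A^H$. We set $\THR(A):=\THR(\ul A)$.

Let $S^\sigma$ be the circle group with complex conjugation. For a $G$-spectrum $Y$ with $S^\sigma$-action, abbreviate $Y^h:=Y^{hS^\sigma}$ and $Y^t:=Y^{tS^\sigma}$. We use the following results.
\begin{enumerate}
\item[(R1)] \cite[\S5]{QS} For a normed $G$-spectrum $R$, $\THR(R)$ is the tensor of $R$ with $S^\sigma$, and $\THR(R)\simeq R\otimes_{Ni^*R}R$. It preserves colimits of normed spectra, and there are natural maps $R\to\THR(R)\to R$ composing to the identity. There is a natural multiplicative $S^\sigma$-equivariant Frobenius $\varphi\colon\THR(R)\to\THR(R)^{tC_p^\sigma}$ refining the usual one.
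\item[(R2)] \cite[Proposition 4.4]{QS} If $Y$ is bounded below, then $(Y^{tC_p^\sigma})^h$ is the $p$-completion of $Y^t$.
\item[(R3)] \cite[Theorem 5.15]{DMPR} $\THR(\F_p)\simeq\bigoplus_{n\geq0}\Sigma^{n\rho}\ul{\F_p}$.
\item[(R4)] \cite[\S5.2]{DMPR} For a commutative monoid $M$ with involution, $\THR(\Sph[M])$ is the suspension spectrum of the dihedral bar construction $B^{di}M$. Its underlying space is the cyclic bar construction. Its fixed point space is the two-sided bar construction $B(M^G,M,M^G)$, where $m$ acts by adding $m+\bar m$.
\end{enumerate}
As usual, $\TCR^-=\THR^h$ and $\TPR=\THR^t$. After $p$-completion, $\TCR$ is the equalizer of $\can,\varphi\colon\TCR^-\to\TPR$.

\begin{df}\label{def:J}
Let $B(A):=\pi_0\Phi\ul A$. It is a $\pi_0^e\ul A$-algebra through the norm. Set $C(A):=B(A)\otimes_{\pi_0^e\ul A}B(A)$, and let $J(A)$ be the kernel of $C(A)\to B(A)$.
\end{df}

The ideal $J(A)$ is generated by the elements $\epsilon(b):=b\otimes1-1\otimes b$. We have $2=0$ in $B(A)$, and $b^2$ is a norm for every $b\in B(A)$, as one checks in the universal case $\Z[x]$. Hence \emph{every element of $J(A)$ has square zero}. If $B(A)$ is generated by $d$ elements over $\pi_0^e\ul A$, then $J(A)^{d+1}=0$. This applies to rings of finite type over $\Z$, because their invariants are finitely generated.

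\medskip

\emph{From now on, $G$-spectra, their tensor products, and their colimits are implicitly $p$-completed, and we omit $\Z_p$ from the notation.}

\begin{lem}\label{lem:J}
Let $I:=\fib(\THR(A)\to\ul A)$, and form tensor powers over $\THR(A)$. For $n\geq1$, $I^{\otimes n}$ is connective and $\pi_0^eI^{\otimes n}=0$. If $p$ is odd, then $\pi_0^GI^{\otimes n}=0$. If $p=2$, then $\pi_0\Phi\THR(A)=C(A)$ and $\pi_0^GI^{\otimes n}=J(A)^{\otimes_{C(A)}n}$.
\end{lem}
\begin{proof}
The augmentation is split and $i^*I$ is $1$-connective. So $I^{\otimes n}$ is connective and $\pi_0^GI^{\otimes n}=\pi_0\Phi I^{\otimes n}$. Since $2=0$ in $\pi_0\Phi\ul\Z$, the geometric fixed points of a $\ul\Z$-module are unchanged by $2$-completion and vanish after odd completion. Before completion, (R1) gives $\Phi\THR(A)\simeq\Phi\ul A\otimes_{i^*\ul A}\Phi\ul A$. Hence $\pi_0\Phi\THR(A)=C(A)$ and $\pi_0\Phi I=J(A)$.
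\end{proof}

Call a tower $(Y_n)$ of connective $G$-spectra \emph{negligible} if each tower $\ul\pi_q(Y_n/p)$ is pro-zero. Such a tower has limit zero, and negligible towers are closed under extensions. We will use the following fact, which holds for any $t$-structure by induction on $q$.
\begin{enumerate}
\item[($*$)] If $Y_{q+1}\to\cdots\to Y_0$ are maps of connective objects, each vanishing on $\pi_0,\ldots,\pi_q$, then the composite lifts to $\tau_{\geq q+1}Y_0$.
\end{enumerate}
In particular, a negligible tower of modules over a connective algebra stays negligible after tensoring with a connective module.

\begin{lem}\label{lem:nil}
Let $R\to R_1$ be a map of connective $\E_\infty$-algebras with connective fiber $K$. Assume that the kernel of $\ul\pi_0R\to\ul\pi_0R_1$ is nilpotent. Then $(K^{\otimes s}\otimes_RM)_s$ is negligible for every connective $R$-module $M$.
\end{lem}
\begin{proof}
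If $M$ is an $R_1$-module, the transition maps are null. In general, $\ul\pi_q(K^{\otimes s}\otimes M/p)$ depends only on $\tau_{\leq q}(M/p)$. By nilpotence, this truncation is a finite extension of shifts of $\ul\pi_0R_1$-modules.
\end{proof}

\section{Neat \texorpdfstring{$\Z/2$}{Z/2}-spectra}

We weaken the strong evenness of Hill--Meier \cite{HM} so as to allow nontrivial actions on homotopy groups.

\begin{df}
A $G$-spectrum $X$ is \emph{neat} if, for all $n$, $\ul\pi_{n\rho-1}X=0$ and $\ul\pi_{n\rho}X$ is the fixed point Mackey functor of $\pi^e_{n\rho}X$. It is \emph{strongly even} if moreover $G$ acts trivially on these groups. It is \emph{$p$-neat} if $X/p$ is neat.
\end{df}

The second criterion below is due to Greenlees \cite[Lemma 1.2]{Gre}.

\begin{lem}\label{lem:criterion}
$X$ is neat if and only if $\ul\pi_{n\rho-1}X=\ul\pi_{n\rho-3}X=0$ for all $n$. If $X$ is neat and $M=\pi^e_{n\rho}X$, then $\pi^G_{(n+1)\rho-2}X\cong M/M^G$. Hence a neat $X$ is strongly even if and only if $\pi^G_{n\rho-2}X=0$ for all $n$.
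\end{lem}
\begin{proof}
Assume $\ul\pi_{n\rho-1}X=0$ for all $n$, so that $i^*X$ is even. The cell structure of $S(2\sigma)$ gives $[S^{n\rho}\wedge S(2\sigma)_+,X]^G=M^G$. Since $\pi^G_{n\rho+\sigma}X=\pi^G_{(n+1)\rho-1}X=0$, the cofiber sequences $S(j\sigma)_+\to S^0\to S^{j\sigma}$ for $j=1,2$ give exact sequences
\begin{gather*}
0\to\pi^G_{n\rho}X\to M\to\pi^G_{(n+1)\rho-2}X\to0,\\
0\to\pi^G_{n\rho}X\to M^G\to\pi^G_{(n+2)\rho-3}X\to0.\qedhere
\end{gather*}
\end{proof}

\begin{lem}\label{lem:neat}
\begin{enumerate}
\item If $X$ is neat, then $P_{2n}X/P_{2n+2}X\simeq\Sigma^{n\rho}\ul\pi_{n\rho}X$. A cofiber sequence of neat spectra gives short exact sequences on $\ul\pi_{n\rho}$, and it stays a cofiber sequence after applying $P_{2n}$.
\item The $p$-neat spectra are closed under $\Sigma^{\pm\rho}$, $G_+\otimes-$, extensions, filtered colimits, and limits of towers with $p$-neat first term and fibers. Except for $G_+\otimes-$, the same holds for those $X$ with $X/p$ strongly even.
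\item A $p$-neat $X$ is neat. The module $M=\pi^e_{n\rho}X$ has no $p$-torsion, $H^1(G,M)=0$, and $\ul M/p=\ul{M/p}$. If $X/p$ is strongly even, then so is $X$.
\item If $X$ is $p$-neat, $Y$ is neat, and $X\to Y$ is injective on $\pi_*^e$, then $Y/X$ is neat.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may take $n=0$. Since $\pi_1^eX=0$, the spectrum $\Sigma^{-\rho}\tau_{\geq1}X$ is connective, as one sees by applying $i^*$ and $\Phi$. So $\tau_{\geq1}X=P_2X$. In a cofiber sequence of neat spectra, the second map is surjective on $\ul\pi_0$ because $\ul\pi_{-1}$ vanishes. This implies the claim for $P_0$. The first map is injective on $\ul\pi_0$ because it is so on $\pi_0^e$ and restrictions are injective.

(2) Use the vanishing criteria of Lemma \ref{lem:criterion}. In a tower with neat fibers, the transition maps are surjective on $\ul\pi_{n\rho}$ and $\ul\pi_{n\rho-2}$, so the relevant $\lim^1$ terms vanish.

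(3) The same argument applied to $X=\lim X/p^r$ shows that $X$ is neat, or strongly even. Evenness of $i^*X/p$ shows that $M$ has no $p$-torsion. By (1), $\ul M/p=\ul\pi_{n\rho}(X/p)=\ul{M/p}$. So $H^1(G,M)$ has no $p$-torsion. It is a $\Z_{(p)}$-module killed by $2$, and hence it vanishes.

(4) Let $M'=\pi^e_{n\rho}Y$. The map $M/M^G\to M'/M'^G$ is injective, so $\ul\pi_{n\rho-1}(Y/X)=0$ for all $n$ by Lemma \ref{lem:criterion}. Also $\ul\pi_{n\rho}(Y/X)=\ul{M'}/\ul M$, which is $\ul{M'/M}$ by (3).
\end{proof}

\begin{df}
Let $R$ be a connective $\E_\infty$-algebra, and let $w\geq0$. An $R$-module is \emph{cellular of weight $\geq w$} if it is built by extensions and filtered colimits from the \emph{fixed cells} $\Sigma^{n\rho}R$ and the \emph{free cells} $G_+\otimes\Sigma^{n\rho}R$ with $n\geq w$. For $w=0$ we just say \emph{cellular}.
\end{df}

Cellular modules are stable under base change and tensor products, and weights add. If $M$ is cellular of weight $\geq w$, then $P_{2w}M=M$. By Lemma \ref{lem:neat}(2), the tensor product of a $p$-neat module and a cellular module is $p$-neat.

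\begin{lem}\label{lem:descent}
Let $R'$ be an $\E_\infty$-$R$-algebra such that $R'/R$ is cellular, and let $M$ be a $p$-neat $R$-module. Then $P_{2n}M\simeq\Tot P_{2n}(M\otimes_RR'^{\otimes\bullet+1})$ for all $n$.
\end{lem}
\begin{proof}
Both filtrations are complete, so it suffices to compare graded pieces. Put $Q:=R'/R$. The cofiber sequences
\[
M\otimes Q^{\otimes s}\to M\otimes R'\otimes Q^{\otimes s}\to M\otimes Q^{\otimes s+1}
\]
consist of $p$-neat modules, so they give short exact sequences on $\ul\pi_{n\rho}$. Splicing these shows that the normalized complex of $\ul\pi_{n\rho}(M\otimes R'^{\otimes\bullet+1})$ resolves $\ul\pi_{n\rho}M$.
\end{proof}

\section{\texorpdfstring{$\THR$}{THR} of test rings}

In this section we cover each $P\in\Poly^G$ functorially by rings whose $\THR$ is $p$-neat. For a $G$-set $U$, consider the normed spectra
\[
k_U:=\Sph[\N^{(U)}],\qquad k_U^\infty:=\Sph[\N[1/p]^{(U)}],\qquad\Lambda_U:=\THR(k_U).
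\]
The $k_U$-module $k_U^\infty$ is free on the $G$-set of monomials with exponents in $[0,1)$. This set contains $1$.

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item The cofiber of the augmentation $\Lambda_U\to k_U$ is a cellular $\Lambda_U$-module of weight $\geq1$. Only fixed cells are needed if $G$ acts trivially on $U$.
\item The map $\ul\Z\otimes\THR(k_U^\infty)\to\ul\Z\otimes k_U^\infty$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Taking tensor products and filtered colimits, we reduce to a single orbit.

(1) Let $U$ be a point, and drop it from the notation. The tautological map $S^\sigma\to B^{di}\N$ lands in weight one. Its translate by $d-1$ is an equivalence onto the part of weight $d\geq1$. On underlying spaces this is classical. On fixed points, by (R4), that part is the set of pairs $(a,b)$ with $a+b=d$ modulo $(a+2,b)\sim(a,b+2)$. It consists of the two classes of $(d,0)$ and $(d-1,1)$. Hence $\Lambda/k\simeq\Sigma^\sigma k$ as $k$-modules. The bar resolution of $k=\Lambda\otimes_\Lambda k$ relative to $k$ has a skeletal filtration $k^{(j)}$ with $k^{(0)}=\Lambda$ and
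\[
k^{(j)}/k^{(j-1)}\simeq\Lambda\otimes_k(\Sigma\Lambda/k)^{\otimes_kj}\simeq\Sigma^{j\rho}\Lambda.
\]

For $U=G$, the augmentation is $Ni^*\Lambda\to Ni^*k=\colim_jNi^*k^{(j)}$. Given a cofiber sequence $Y'\to Y\to Y''$, the quotient $NY/NY'$ is an extension of $NY''$ by the spectrum induced from $Y'\otimes Y''$. So the $j$th step of this colimit is built from the fixed cell $\Sigma^{2j\rho}Ni^*\Lambda$ and free cells of weight $\geq j$.

(2) On underlying spectra, this is \cite[Proposition 11.7]{BMS19}. For odd $p$ the geometric fixed points vanish. Let $p=2$. For the fixed orbit, the claim on geometric fixed points follows from (R4), since doubling is an automorphism of $\N[1/2]$. For the free orbit it follows from the underlying statement and $\Phi N\simeq\mathrm{id}$.
\end{proof}

\begin{const}
For $P\in\Poly^G$, let $U$ be the underlying $G$-set of $P$, and set
\[
S(P):=P\otimes_{\Z[U]}\Z[U^{1/p^\infty}],\qquad S^m(P):=S(P)^{\otimes_P(m+1)}.
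\]
This gives a cosimplicial ring with involution, functorial in $P$. We call its terms \emph{test rings}. Each is a free $P$-module on a $G$-set containing $1$, so these tensor products agree with those of normed spectra. After $p$-completion, $P\to S(P)$ is a quasisyntomic cover, and test rings are quasiregular semiperfectoid without $p$-torsion.
\end{const}

\begin{prop}\label{prop:test}
Let $P\in\Poly^G$, $R:=\THR(P)$, and $R':=\THR(S(P))$.
\begin{enumerate}
\item The augmentation factors as $R\to R_1\to\ul P$, where $R_1$ is a $p$-neat $\E_\infty$-algebra and $R_1/R$ is cellular of weight $\geq1$.
\item $R'/R$ is cellular, and $\THR(S^m(P))=R'^{\otimes_R(m+1)}$ is $p$-neat for every $m$. It is strongly even modulo $p$ if $P$ has trivial involution.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $P=\Z[T]$, and let $U_0:=T\sqcup\{z\}\subset U$, where $z$ is the element $p$. Set $R_1:=R\otimes_{\Lambda_{U_0}}k_{U_0}$. Lemma \ref{lem:cells}(1) gives the claim about $R_1/R$. Since $R=\THR(\Z)\otimes\Lambda_T$, we have $R_1=(\THR(\Z)\otimes_{\Lambda_z}k_z)\otimes k_T$. In this algebra $z=p$. With $k_z\to\Sph$ given by $z\mapsto0$, we obtain
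\[
R_1/p\simeq(\THR(\Z)\otimes_{\Lambda_z}\Sph)\otimes k_T\simeq\THR(\ul\Z\otimes_{k_z}\Sph)\otimes k_T\simeq\THR(\F_p)\otimes k_T.
\]
By (R3) and the strong evenness of $\ul{\F_p}$, this is neat.

(2) By (R1) and Lemma \ref{lem:cells}(2),
\[
R'\simeq R\otimes_{\Lambda_U}\THR(k_U^\infty)\simeq(R\otimes_{\Lambda_U}k_U)\otimes_{k_U}k_U^\infty.
\]
So $R'/R$ is cellular. Also $R\otimes_{\Lambda_U}k_U$ is the tensor product over $R$ of $R_1$ and the cellular module $R\otimes_{\Lambda_{U\setminus U_0}}k_{U\setminus U_0}$. Hence $R'$ is $p$-neat, and so are its tensor powers. If the involution is trivial, all cells used are fixed.
\end{proof}

Let $\lambda_j$ be $\mathbb C$, with $z\in S^\sigma$ acting by $z^j$ and $G$ acting by conjugation. Put $\lambda:=\lambda_1$ and $Y^h_m:=(\Sigma^{-m\lambda}Y)^h$ for $m\in\Z$. The sphere $S(\lambda)$ is the free orbit $S^\sigma$, and $S^{\infty\lambda}$ is contractible as a $G$-space. Hence
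\begin{equation}\label{eq:tate}
Y^h_m/Y^h_{m+1}\simeq\Sigma^{-m\rho}Y,\qquad\lim_mY^h_m\simeq0,\qquad\colim_{m\to-\infty}Y^h_m\simeq Y^t.
\end{equation}
For a test ring $S$, we let $G$ act on $\hD_S\{n\}$ by functoriality, through the involution of $S$.

\begin{prop}\label{prop:groups}
Let $S$ be a test ring and $X:=\THR(S)$. Then $X^h_m$, $X^h_m/X^h_{m'}$ for $m'\geq m$, and $X^t$ are $p$-neat. As $G$-modules,
\[
\pi^e_{n\rho}X^h_m\cong\cN^{\geq n+m}\hD_S\{n\},\qquad\pi^e_{n\rho}X^t\cong\hD_S\{n\}.
\]
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:tate} and Lemma \ref{lem:neat}(2). The groups are identified in \cite[\S7]{BMS19}. The generator of $G$ acts on them by the composite of two maps. One is induced by the involution of $S$. The other, $r$, comes from reflecting the circle and $S^{n\rho}$, and it depends only on the underlying ring of $S$. Replacing the involution of $P$ by the trivial one does not change that ring, and it makes all these spectra strongly even. So $r=1$.
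\end{proof}

For a functor $F$ on test rings, that is, on $\Poly^G\times\Delta$, define
\[
LF(A):=\colim_{P\to A}\Tot F(S^\bullet(P)).
\]
Thus $LF$ is the extension by sifted colimits of its restriction to $\Poly^G$. The operation $L$ is exact, and it preserves $\E_\infty$-algebras and filtered $\E_\infty$-algebras.

\begin{df}\label{def:complexes}
With $S$ ranging over test rings, define objects of $\mathrm D(\ul\Z)$ by
\begin{align*}
\uN^n\hD_A\{n\}&:=L\big(\ul{\cN^n\hD_S\{n\}}\big)(A),\\
\uN^{\geq i}\hD_A\{n\}&:=\lim_jL\big(\ul{\cN^{\geq i}\hD_S\{n\}/\cN^{\geq j}\hD_S\{n\}}\big)(A),\\
\ul\Z_p(n)(A)&:=L\Big(\fib\big(\varphi-\can\colon\ul{\cN^{\geq n}\hD_S\{n\}}\to\ul{\hD_S\{n\}}\big)\Big)(A),
\end{align*}
and put $\uD_A\{n\}:=\uN^{\geq0}\hD_A\{n\}$.
\end{df}

\begin{prop}\label{prop:compare}
Theorem \ref{intro.1}(1) holds.
\end{prop}
\begin{proof}
The Nygaard quotients $\cN^{\geq i}\hD\{n\}/\cN^{\geq j}\hD\{n\}$ and the complexes $\Z_p(n)$ are defined on all animated rings and preserve sifted colimits of $p$-complete complexes. On quasisyntomic rings they agree with those of \cite{BMS19} and satisfy quasisyntomic descent. See \cite[\S5, \S7.4]{BL} and \cite[Theorem 5.1]{AMMN}. This identifies the underlying complexes. For trivial involution, $G$ acts trivially on all the groups in Definition \ref{def:complexes}. It remains to note that $\iota$ preserves limits and colimits, since both values of $\iota M$ are $M$.
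\end{proof}

\section{The motivic filtration on \texorpdfstring{$\THR$}{THR}}

Define $\Fil^\bullet\THR(A):=L(P_{2\bullet}\THR)(A)$. This is a filtered $\E_\infty$-algebra. By Lemma \ref{lem:neat}(1) and Proposition \ref{prop:groups}, its graded pieces are $\Sigma^{n\rho}\uN^n\hD_A\{n\}$.

\begin{thm}\label{thm:THR}
Let $A$ be an animated ring with involution.
\begin{enumerate}
\item $\Fil^n\THR(A)\simeq\THR(A)$ for $n\leq0$, and the map to $\gr^0$ is the augmentation $\THR(A)\to\ul A$.
\item Each $\Fil^n\THR(A)$ is connective. If $p=2$, the image of $\pi_0\Phi\Fil^n\THR(A)$ in $C(A)$ lies in $J(A)^n$.
\item The tower $V_n(A):=\Fil^n\THR(A)\otimes_{\THR(A)}\ul A$ is negligible.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $P\in\Poly^G$, and take $R$, $R_1$, $R'$ from Proposition \ref{prop:test}. Tensor products are over $R$. For a cellular $R$-module $M$, put
\[
F^nM:=\Tot P_{2n}(M\otimes R'^{\otimes\bullet+1}).
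\]
The modules $M\otimes R'^{\otimes m+1}$ are $p$-neat, so $F^n$ preserves cofiber sequences of cellular modules. We have $F^nR=\Fil^n\THR(P)$. Let $K:=\fib(R\to R_1)$ and $M_s:=(\Sigma K)^{\otimes s}$. Then $M_s$ is cellular of weight $\geq s$, and $K$ is connective.

Step 1. \emph{$F^nM_s\simeq M_s$ for $n\leq s$.}
The terms $M_s\otimes R'^{\otimes m+1}$ are unchanged by $P_{2n}$. So we must show that $M_s$ satisfies descent along $R\to R'$. By Lemma \ref{lem:descent}, the connective $p$-neat modules $R_1\otimes M_j\otimes M_s$ satisfy descent. So does $M_s\otimes R/K^{\otimes j}$, which is a finite extension of shifts of such modules. The kernel of $\ul\pi_0R\to\ul\pi_0R_1$ is contained in that of the augmentation, which is nilpotent by Lemma \ref{lem:J} and the nilpotence of $J(P)$. Apply Lemma \ref{lem:nil} to $M_s$ and to each $M_s\otimes R'^{\otimes m+1}$, and take the limit over $j$.

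Step 2. \emph{Estimates independent of $P$.}
Put $K^n_s:=\Sigma^{-s}F^nM_s$, so that $K_0^n=F^nR$. By Step 1, $K^n_s=K^{\otimes s}$ for $s\geq n$. The sequences $M_s\to R_1\otimes M_s\to M_{s+1}$ and Lemma \ref{lem:descent} give cofiber sequences, natural in $n$,
\[
K^n_{s+1}\to K^n_s\to\Sigma^{-s}P_{2n}(R_1\otimes M_s).
\]
For $n\geq0$ the last term is $(n-s)$-connective. Hence
\begin{equation}\label{eq:conn}
\cofib(K^n_s\to F^nR)\text{ is $(n-s+1)$-connective.}
\end{equation}
Taking $s=n$ shows that $F^nR$ is connective and that $K^{\otimes n}\to F^nR$ is surjective on $\ul\pi_0$. The image of $\pi_0\Phi K$ in $C(P)$ lies in $J(P)$, so (2) holds for $P$.

Now let $q,n\geq0$ and $n'>n+q$. By \eqref{eq:conn}, the map $K^{n'}_{n+1}\to F^{n'}R$ is surjective on $\ul\pi_q$ after tensoring with $\ul P/p$. Its composite with $F^{n'}R\to F^nR$ factors through $K^n_{n+1}\to K^n_n$. This last map is $K^{\otimes n+1}\to K^{\otimes n}$, which becomes null after tensoring with the $R_1$-module $\ul P/p$. Therefore
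\begin{equation}\label{eq:zero}
\ul\pi_q(V_{n'}(P)/p)\to\ul\pi_q(V_n(P)/p)\text{ is zero for }n'>n+q.
\end{equation}

Step 3. \emph{General $A$.}
For a test ring $S$, the augmentation is an isomorphism on $\pi_0^e$, and hence on $\ul\pi_0$ by neatness. Also $\ul P\to\ul{S^\bullet(P)}$ is a split resolution. Together with Step 1, this gives (1) naturally on $\Poly^G$. Both (1) and (2) pass to sifted colimits.

For (3), regard the $V_n/p$ as objects of the $\infty$-category of functors from $\Poly^G$ to $G$-spectra, with the objectwise $t$-structure. By \eqref{eq:zero} and ($*$), for given $n$ and $q$ there is $n'$ such that $V_{n'}/p\to V_n/p$ lifts to $\tau_{\geq q+1}(V_n/p)$ as a natural transformation. The functors $V_n$ preserve sifted colimits, and colimits preserve connectivity. So $V_{n'}(A)/p\to V_n(A)/p$ vanishes on $\ul\pi_q$ for every $A$.
\end{proof}

\section{Completeness of the motivic filtration}

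We first identify the completion of $\THR(A)$ with its Adams completion along the augmentation.

\begin{prop}\label{prop:adams}
With $I$ as in Lemma \ref{lem:J}, we have $\lim_n\Fil^n\THR(A)\simeq\lim_nI^{\otimes n}$.
\end{prop}
\begin{proof}
Write $R=\THR(A)$ and $\Fil^b=\Fil^b\THR(A)$. We compute the limit of the double tower $I^{\otimes a}\otimes_R\Fil^b$ in two ways.

By multiplicativity, the graded pieces are modules over $\gr^0=\ul A$. So $R/\Fil^b$ is a finite extension of $\ul A$-modules, and $\lim_aI^{\otimes a}\otimes R/\Fil^b\simeq0$ for each $b$. Hence the double limit is $\lim_aI^{\otimes a}$.

On the other hand, $R/I^{\otimes a}$ is a finite extension of connective $\ul A$-modules $M$. The tower $\Fil^b\otimes_RM=V_b(A)\otimes_{\ul A}M$ is negligible by Theorem \ref{thm:THR}(3). Hence the double limit is also $\lim_b\Fil^b$.
\end{proof}

\begin{lem}\label{lem:algebra}
Let $J$ be an ideal of a ring $C$ such that $a^2=0$ for all $a\in J$. If $\lim$ and $\lim^1$ of the tower $(J^{\otimes_Cn})_n$ both vanish, then $J$ is nilpotent.
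\end{lem}
\begin{proof}
The image of $J^{\otimes n+m}$ in $J^{\otimes n}$ is $J^m\cdot J^{\otimes n}$. Let $M:=J\otimes_CJ$. Since $\lim^1$ is right exact, $\lim^1_mJ^mM=0$. So $M\to\lim_mM/J^mM$ is surjective.

Let $\bar C:=C/\bigcap_mJ^m$, and let $\bar J$ be the image of $J$. As elements of $J$ have square zero, the map $(a,b)\mapsto1+tab\in\bar C[t]^\times$ is biadditive and $C$-balanced. It defines a homomorphism
\[
E\colon M\to\bar C[t]^\times,\qquad E\Big(\sum_ia_i\otimes b_i\Big)=\prod_i(1+ta_ib_i),
\]
with $E(J^mM)\subset1+\bar J^m[t]$.

Suppose that $\bar J$ is not nilpotent. For all $m$ and $s$, there are $a_1,\ldots,a_s\in J^{m+1}$ and $b_1,\ldots,b_s\in J$ with $\prod_ia_ib_i\neq0$ in $\bar C$. So $E$ takes values of arbitrarily large degree on $J^mM$, and hence on each of its cosets. We can therefore choose inductively integers $m_1<m_2<\cdots$ and elements $x_r\in J^{m_r}M$ such that $E(x_1+\cdots+x_r)$ has degree $\geq r$ modulo $\bar J^{m_{r+1}}$. By surjectivity, there is $x\in M$ congruent to $x_1+\cdots+x_r$ modulo $J^{m_{r+1}}M$ for all $r$. Then the polynomial $E(x)$ has degree $\geq r$ for all $r$, which is absurd.

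Thus $J^m=J^{m+1}$ for some $m$, and the tower $(J^{\otimes n})$ is Mittag-Leffler. Its limit vanishes, so its stable images vanish. For $n=1$ this says $J^{m+1}=0$.
\end{proof}

\begin{thm}\label{thm:complete}
The filtration on $\THR(A)$ is complete if and only if $p$ is odd or $J(A)$ is nilpotent.
\end{thm}
\begin{proof}
By Proposition \ref{prop:adams}, completeness means $\lim_nI^{\otimes n}\simeq0$. If $p$ is odd or $J(A)$ is nilpotent, this holds by Lemmas \ref{lem:J} and \ref{lem:nil}. Conversely, let $p=2$ and assume that the limit vanishes. By the Milnor sequences, $\lim$ and $\lim^1$ of $\pi_0^GI^{\otimes n}=J(A)^{\otimes n}$ vanish. Now apply Lemma \ref{lem:algebra}.
\end{proof}

\begin{cor}\label{cor:descent}
Let $A\to A^0$ be a quasisyntomic cover of rings with trivial involution, with $A^0$ quasiregular semiperfectoid. Let $A^\bullet$ be its completed \v Cech nerve. Then
\[
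\THR(A)\to\Tot\THR(A^\bullet)
\]
is an equivalence if and only if $p$ is odd or $J(A)$ is nilpotent. In that case $\Fil^\bullet\THR(A)$ is the filtration of \cite{Par}.
\end{cor}
\begin{proof}
If $p=2$, then $A^m/2$ is semiperfect, so $J(A^m)=0$. Thus the filtration on $\THR(A^m)$ is complete for every $p$. Its graded pieces are even slices, so it is $P_{2\bullet}\THR(A^m)$. By Proposition \ref{prop:compare}, the graded pieces satisfy descent along $A\to A^0$. Hence $\Tot P_{2\bullet}\THR(A^\bullet)$, which is Park's construction, is the completion of $\Fil^\bullet\THR(A)$.
\end{proof}

\begin{rmk}
The proof of descent in \cite[\S7]{Par} treats the homotopy Mackey functors of real Hochschild homology as modules over $\ul A$ through the augmentation. One can reduce to that situation when $J(A)$ is nilpotent, but not in general.
\end{rmk}

\section{The motivic filtrations on \texorpdfstring{$\TCR^-$ and $\TPR$}{TCR- and TPR}}

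From here on, $X$ denotes the functor $\THR$. Call a functor $F$ on animated rings with involution \emph{admissible} if it preserves sifted colimits and $F(P)\simeq\Tot F(S^\bullet(P))$ for $P\in\Poly^G$. Then $LF\simeq F$. By Theorem \ref{thm:THR}(1), $X$ is admissible. So is every finite extension of shifts of $X$.

\begin{thm}\label{thm:TPR}
There are natural multiplicative filtrations on $\TCR^-(A)$ and $\TPR(A)$ with graded pieces $\Sigma^{n\rho}\uN^{\geq n}\hD_A\{n\}$ and $\Sigma^{n\rho}\uD_A\{n\}$. They are complete if the filtration on $\THR(A)$ is, and Theorem \ref{intro.1}(3) holds.
\end{thm}
\begin{proof}
For $j\geq0$, set
\[
F_j^\bullet:=\lim_mL\big(P_{2\bullet}(X^h_{-j}/X^h_m)\big)(A).
\]
By \eqref{eq:tate} and Lemma \ref{lem:neat}(1), the $m$th term is a finite extension of the filtered spectra $\Sigma^{-l\rho}\Fil^{\bullet+l}\THR(A)$ with $-j\leq l<m$. Admissibility gives maps $F_j^n\to X(A)^h_{-j}$. Proposition \ref{prop:groups} gives $\gr^nF_j\simeq\Sigma^{n\rho}\uN^{\geq n-j}\hD_A\{n\}$. Moreover,
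\begin{equation}\label{eq:Fj}
F^n_j/F^n_{j-1}\simeq\Sigma^{j\rho}\Fil^{n-j}\THR(A),
\end{equation}
which is $j$-connective. Define $\Fil^\bullet\TCR^-(A):=F_0^\bullet$ and $\Fil^\bullet\TPR(A):=\colim_jF_j^\bullet$. These have the stated graded pieces.

\emph{Multiplicativity.} For a finite set $\Omega$, let $\lambda^\Omega$ be the sum of copies of $\lambda$ indexed by $\Omega$, and consider
\[
\lim_mL\Big(P_{2\bullet}\big(F(S(m\lambda)_+,S^{\lambda^\Omega}\otimes X)^h\big)\Big)(A)\simeq F^\bullet_{|\Omega|}.
\]
This is a lax symmetric monoidal functor on the category of finite sets and injections under disjoint union. So its value $F_0^\bullet$ at the empty set and its colimit are filtered $\E_\infty$-algebras. By \eqref{eq:Fj}, maps between sets of size $\geq j$ induce maps with $j$-connective cofiber. Hence B\"okstedt's approximation lemma \cite[\S2.2.2]{DGM} identifies the colimit with $\colim_jF_j^\bullet$. The structure map to $\TPR(A)$ is multiplicative, because it is the colimit of lax monoidal maps to $(S^{\lambda^\Omega}\otimes X(A))^t$, and this functor is constant with value $\TPR(A)$.

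\emph{Completeness.} If the filtration on $\THR(A)$ is complete, so is each $F_j^\bullet$. By \eqref{eq:Fj}, $\lim_n\Fil^n\TPR(A)$ is then $j$-connective for every $j$, so it vanishes.

\emph{Exhaustiveness.} Suppose that all $\uN^i\hD_A\{i\}$ have homotopy in degrees $\leq c$, and let $n\leq0$. The cofiber of $F_0^n\to\TCR^-(A)$ is a limit of finite extensions of the spectra $\Sigma^{(i-l)\rho}\uN^i\hD_A\{i\}$ with $i-l<n$. So it has homotopy in degrees $<c+n$, and its colimit as $n\to-\infty$ vanishes. By \eqref{eq:Fj}, the cofiber for $\TPR$ is the same.

Finally, let $A$ be quasisyntomic. Then $\cN^i\hD_A\{i\}$ has homotopy in degrees $\leq0$, by descent to quasiregular semiperfectoid rings. For trivial involution, the bound follows from Proposition \ref{prop:compare}. If $p$ is odd or $1=a+\bar a$, then $\Phi\ul A\simeq0$. Every $\ul A$-module $M$ then satisfies $M^G\simeq(i^*M)^{hG}$, and the bound follows again.
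\end{proof}

\section{The motivic filtration on \texorpdfstring{$\TCR$}{TCR}}\label{sec:TCR}

The terms $\Fil^n\THR(A)$ need not become highly connective, so we cannot control $\TCR$ by connectivity estimates in $n$. We instead approximate it by functors built from homotopy orbits.

Let $W_k:=S^{-\lambda_{p^k}}$ and $E_k:=F(S(\lambda_{p^k})_+,\Sph)$. There are cofiber sequences $W_k\to\Sph\to E_k$. For $W=\Sph$ or $W=W_k$, put
\[
O_W:=\cofib\big((W\otimes X)^h\to(W\otimes X)^t\big).
\]
By \eqref{eq:tate}, $O_W$ has an exhaustive increasing filtration $O_W^{\leq j}$ whose $i$th quotient is $\Sigma^{i\rho}X$. Here $i\geq1$ if $W=\Sph$, and $i\geq0$ otherwise. On test rings, $(W\otimes X)^h$, $(W\otimes X)^t$, and $O_W$ are $p$-neat, and $P_0O_W=O_W$.

\begin{lem}\label{lem:orbits}
The functor $O_W$ is admissible. If the filtration on $\THR(A)$ is complete, then so is $L(P_{2\bullet}O_W)(A)$.
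\end{lem}
\begin{proof}
Let $Q:=O_W/O_W^{\leq j}$ and $n'\geq n$. On test rings, $P_{2n}Q/P_{2n'}Q$ is a finite extension of the spectra $\Sigma^{i\rho}(P_{2n-2i}X/P_{2n'-2i}X)$ with $j<i<n'$. By Theorem \ref{thm:THR}(2), its totalization over $S^\bullet(P)$ is $(j+1)$-connective. Taking the limit over $n'$ and then colimits over $P$, we see that $L(P_{2n}Q)(A)$ is $j$-connective for all $n$ and $A$. Both claims hold for $O_W^{\leq j}$, and they follow for $O_W$ by letting $j\to\infty$.
\end{proof}

\begin{lem}\label{lem:frobenius}
Let $S$ be a test ring, and let $n\in\Z$.
\begin{enumerate}
\item The maps $(W_k\otimes X(S))^h\to X(S)^h$ and $(W_k\otimes X(S))^t\to X(S)^t$ are injective on $\pi_*^e$.
\item The Mackey functors $\ul\pi_{n\rho}(W_k\otimes X(S))^h$ and $\ul\pi_{n\rho}(W_k\otimes X(S))^t$ form a subcomplex $\cK_k$ of $\varphi-\can\colon\ul\pi_{n\rho}X(S)^h\to\ul\pi_{n\rho}X(S)^t$. If $p^{k+1}>2n$, then $\cK_{k+1}/p\to\cK_k/p$ factors through an acyclic complex, naturally in $S$.
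\end{enumerate}
\end{lem}
\begin{proof}
The completion of $S$ is an algebra over the perfectoid ring $R_0=\Z_p[p^{1/p^\infty}]^\wedge$. By \cite[Propositions 6.2, 6.3]{BMS19},
\[
\pi_*\TC^-(R_0)=A_{\inf}[u,v]/(uv-\xi),\qquad\pi_*\TP(R_0)=A_{\inf}[\beta^{\pm1}],
\]
with $\can(u)=\xi\beta$, $\can(v)=\beta^{-1}$, $\varphi(u)=\beta$, and $\varphi(v)=\varphi(\xi)\beta^{-1}$. Use $\beta^n$ to identify $\pi_{2n}\TP(S)$ with $D:=\hD_S$. Then $\pi_{2n}\TC^-(S)=\cN^{\geq n}D$.

By \cite[Theorem 7.1]{BMS19}, the maps $\xi\colon\cN^iD\to\cN^{i+1}D$ are injective, and their cokernels are $p$-completely flat over $S$. So these cokernels have no $p$-torsion. It follows that $\bar D:=D/p$ is complete for the filtration by the subgroups $\bar D^i:=(\cN^{\geq i}D)/p$, and that $\xi$ is a nonzerodivisor on $\bar D$.

As $\THH(R_0)$ is even, there are Thom classes, which identify $W_k\otimes\THH(R_0)$ equivariantly with $\Sigma^{-2}\THH(R_0)$. The map $W_k\to\Sph$ becomes multiplication by an Euler class $c_kv$, where $c_k\in A_{\inf}$ and $c_0$ is a unit. The pullback of $W_k$ along the $p$th power map of the circle is $W_{k+1}$. So $\varphi$ carries a Thom class for $W_k$ to a generator of $\pi_*(W_{k+1}\otimes\THH(R_0))^{tS^1}$. Therefore $c_{k+1}=\varphi(c_k)\varphi(\xi)$ up to a unit. Modulo $p$, $c_k$ is a unit times $\xi^{a_k}$, where $a_k:=p+\cdots+p^k$. This proves (1).

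By Lemma \ref{lem:neat}(3), $\cK_k/p$ is obtained by taking fixed point Mackey functors in the complex $\xi^{a_k}\bar D^{n+1}\to\xi^{a_k}\bar D$. The subgroups $\xi^{a_k}\bar D$ are images of natural equivariant maps, so they are natural and $G$-stable.

Put $a:=a_{k+1}$ and assume $p^{k+1}>2n$. Then $a>2n$ and $\xi^a\bar D\subset\xi^{a_k}\bar D^{n+1}$. The formulas for $\varphi(u)$ and $\varphi(v)$ give
\[
\varphi(\xi^ax\beta^n)=\xi^{p(a-n)}\varphi(x)\beta^n\quad(x\in\bar D),\qquad\varphi(\bar D^i)\subset\xi^{pi}\bar D\subset\bar D^i\quad(i\geq0).
\]
Since $p(a-n)>a$, the Frobenius preserves $\xi^a\bar D$. Under $\xi^a\bar D\cong\bar D$, it maps $\bar D^i$ into $\bar D^{i+1}$ for all $i\geq0$. By completeness, $\varphi-\can$ is an automorphism of $\xi^a\bar D$. The required factorization is
\[
[\xi^a\bar D^{n+1}\to\xi^a\bar D]\subset[\xi^a\bar D\xrightarrow{\cong}\xi^a\bar D]\subset[\xi^{a_k}\bar D^{n+1}\to\xi^{a_k}\bar D].\qedhere
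\]
\end{proof}

\begin{const}
Set $H_k:=(E_k\otimes X)^h$ and $\hat H_k:=(E_k\otimes X)^t$. Thus $H_0=X$ and $\hat H_0=0$. The $p$th power maps $S(\lambda_{p^k})\to S(\lambda_{p^{k+1}})$ induce algebra maps $F\colon H_{k+1}\to H_k$ and $F\colon\hat H_{k+1}\to\hat H_k$. Since $E_k$ is dualizable and pulls back to $E_{k+1}$, we have $E_k\otimes X^{tC_p^\sigma}\simeq(E_{k+1}\otimes X)^{tC_p^\sigma}$. So (R1) and (R2) give algebra maps $\varphi\colon H_k\to\hat H_{k+1}$ commuting with $F$. Let $Z_k$ be the equalizer of
\[
\can,\;F\varphi\colon H_k\to\hat H_k.
\]
The $Z_k$ form a tower of $\E_\infty$-algebras under $\TCR$. On test rings, let $\Fil^\bullet Z_k$ be the equalizer of the induced maps $P_{2\bullet}H_k\rightrightarrows P_{2\bullet}\hat H_k$. Define
\[
\Fil^\bullet\TCR(A):=\lim_kL(\Fil^\bullet Z_k)(A).
\]
This is a filtered $\E_\infty$-algebra. Projection to $k=0$ maps it to $\Fil^\bullet\THR(A)$.
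\end{const}

\begin{thm}\label{thm:TCR}
We have $\Fil^n\TCR(A)\simeq\TCR(A)$ for $n\leq0$, and
\[
\gr^n\TCR(A)\simeq\Sigma^{n\rho}\ul\Z_p(n)(A)
\]
for all $n$. The filtration is complete if the one on $\THR(A)$ is.
\end{thm}
\begin{proof}
Step 1. \emph{$\TCR(A)\simeq\lim_kZ_k(A)$.}
After forgetting the $S^\sigma$-action, $W_{k+1}\to W_k$ is a self-map of $S^{-\rho}$ of underlying degree $p$. So it acts as $p$ on the $\ul\Z$-module $X(A)$, and $\lim_kW_k\otimes X(A)\simeq0$. Hence $\lim_k(W_k\otimes X(A))^h\simeq0$. The same holds for each $O^{\leq j}_{W_k}$, and then for $O_{W_k}$ by connectivity. Thus $\lim_kH_k\simeq X^h$ and $\lim_k\hat H_k\simeq X^t$.

Step 2. \emph{Reduction to homotopy orbits.}
Let
\[
Y_k:=\fib\Big(\prod_{j=0}^kH_j\to\prod_{j=0}^k\hat H_j\Big),\qquad(h_j)_j\mapsto(\can h_j-\varphi h_{j-1})_j,
\]
where $h_{-1}=0$. There are two maps $R,F\colon Y_k\to Y_{k-1}$. The first drops the last coordinate. The second drops the zeroth coordinate and applies $F$ to the others. On the two products, the fibers of $R-F$ are $H_k$ and $\hat H_k$, embedded by $h\mapsto(F^kh,\ldots,Fh,h)$. So $Z_k\simeq\fib(R-F)$. The maps $R$ exhibit $Y_k$ as a finite extension of the fibers of $\can\colon H_j\to\hat H_j$, and
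\[
\cofib(H_j\to\hat H_j)\simeq\cofib(O_{W_j}\to O_{\Sph}).
\]
On test rings, $H_j$ and $\hat H_j$ are neat by Lemmas \ref{lem:frobenius}(1) and \ref{lem:neat}(4). By Lemma \ref{lem:neat}(1), all these formulas remain valid when $P_{2\bullet}$ is applied to each $H_j$, $\hat H_j$, and $O_W$.

Hence $Z_k$ and $\Fil^\bullet Z_k$ are compatibly built, by finitely many extensions and shifts, from the $O_W$ and the $P_{2\bullet}O_W$. Lemma \ref{lem:orbits} now shows that $L(\Fil^nZ_k)(A)\simeq Z_k(A)$ for $n\leq0$. It also shows that $L(\Fil^\bullet Z_k)(A)$ is complete if the filtration on $\THR(A)$ is. Taking the limit over $k$ proves the first and last claims.

Step 3. \emph{Graded pieces.}
On test rings, Lemma \ref{lem:neat}(1) gives fiber sequences, compatible in $k$,
\[
\cK_k\to\fib\big(\varphi-\can\colon\ul\pi_{n\rho}X^h\to\ul\pi_{n\rho}X^t\big)\to\Sigma^{-n\rho}\gr^nZ_k.
\]
By Proposition \ref{prop:groups}, applying $L$ to the middle term gives $\ul\Z_p(n)(A)$. By Lemma \ref{lem:frobenius}(2), the transition maps of the tower $L\cK_k(A)/p$ are null for large $k$. So $\lim_kL\cK_k(A)\simeq0$.
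\end{proof}

This completes the proofs of Theorems \ref{intro.1} and \ref{intro.2}.

\section{Fields of characteristic \texorpdfstring{$2$}{2}}

Let $p=2$, and let $\kappa$ be a field of characteristic $2$ with trivial involution. Choose a $2$-basis $(x_i)$ of $\kappa$. Then
\[
C(\kappa)=\kappa\otimes_{\kappa^2}\kappa=\kappa[\epsilon_i]/(\epsilon_i^2),\qquad\epsilon_i:=\epsilon(x_i),
\]
and $J(\kappa)$ is generated by the $\epsilon_i$. We grade $C(\kappa)$ by the degree in the $\epsilon_i$. The ideal $J(\kappa)$ is nilpotent if and only if $[\kappa:\kappa^2]<\infty$.

\begin{thm}\label{thm:fields}
\begin{enumerate}
\item The filtration on $\TCR(\kappa)$ is complete if and only if $[\kappa:\kappa^2]<\infty$.
\item For $\kappa=\F_2(x_1,x_2,\ldots)$, there is no complete exhaustive multiplicative filtration on $\THR(\kappa)$ with graded pieces $\Sigma^{n\rho}\iota\cN^n\hD_\kappa\{n\}$.
\end{enumerate}
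\end{thm}
\begin{proof}
(1) One direction follows from Theorem \ref{intro.2}. For the other, first consider $\kappa_0=\F_2(x)$. Its filtration is complete. For $n\geq2$ we have $\Z_2(n)(\kappa_0)\simeq0$, by the description in terms of logarithmic de Rham--Witt forms \cite[\S8]{BMS19}. Hence
\[
\Fil^1\TCR(\kappa_0)\simeq\Sigma^\rho\iota\Z_2(1)(\kappa_0).
\]
The trace of $x\in K_1(\kappa_0)$ is a class in $H^1(\Z_2(1)(\kappa_0))$. It maps to $d\log x$ in $H^1(\cN^1\hD_{\kappa_0}\{1\})=\pi_1\THH(\kappa_0)=\Omega^1_{\kappa_0}$. View it as a map $S^\sigma\to\Fil^1\TCR(\kappa_0)$ and precompose with $S^0\to S^\sigma$. We get $y\in\pi_0^G\Fil^1\TCR(\kappa_0)$ whose image in $\pi_0\Phi\gr^1\THR(\kappa_0)=\Omega^1_{\kappa_0}$ is $d\log x\neq0$. So its image in $\pi_0\Phi\Fil^1\THR(\kappa_0)=J(\kappa_0)$ is a nonzero multiple of $\epsilon(x)$.

Now assume that the $2$-basis of $\kappa$ is infinite. Let $\Gamma_n\subset C(\kappa)$ be the image of $\pi_0^G\Fil^n\TCR(\kappa)$. By Theorem \ref{thm:THR}(2), $\Gamma_n\subset J(\kappa)^n$. Push $y$ forward along $x\mapsto x_i$ for $n$ distinct indices and multiply the results. This gives a nonzero $g_n\in\Gamma_n$ that is homogeneous of degree $n$. If the filtration were complete, then $\lim^1\Gamma_n=0$, and so $\Gamma_1\to\lim_n\Gamma_1/\Gamma_n$ would be surjective. Some $g\in C(\kappa)$ would then be congruent to $g_1+\cdots+g_n$ modulo $J(\kappa)^{n+1}$ for all $n$. This is impossible, since $g$ has only finitely many homogeneous components.

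(2) Suppose that $\Fil^\bullet$ is such a filtration. Its negative graded pieces vanish, so $\Fil^0=\THR(\kappa)$. This spectrum is $2$-complete before completion, and its homotopy groups are countable by (R1). The graded pieces also have countable homotopy groups, since $\cN^n\hD_\kappa\{n\}$ is a finite extension of shifts of the $\Omega^j_\kappa$ \cite[\S7]{BMS19}. So the groups $\pi_0^G\Fil^n$ are countable. By completeness, their $\lim$ and $\lim^1$ vanish. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gray}. Hence $\pi_0^G\Fil^n\to\pi_0^G\THR(\kappa)$ is zero for some $n$.

By Lemma \ref{lem:J}, $J(\kappa)$ is an ideal of $\pi_0^G\THR(\kappa)$ that restricts to zero in $\pi_0^e$. The restriction map of $\gr^0=\ul\kappa$ is injective, so every element of $J(\kappa)$ lifts to $\pi_0^G\Fil^1$. Multiplicativity gives $J(\kappa)^n=0$. This contradicts $\epsilon_1\cdots\epsilon_n\neq0$.
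\end{proof}

\end{document}
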